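# Exact synchronization criteria for chaotic systems coupled through a dynamic environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study identical chaotic systems that interact only through a damped environment. The known stability criterion for this scheme is approximate, since it replaces the Jacobian by a fitted constant. For any smooth flow, we derive a necessary and sufficient condition for uniform linear stability of complete synchronization at strong coupling. The conditional Lyapunov exponents must be negative, and the damping $\kappa$ must exceed the time averages of one entry of the Jacobian. We then treat arbitrary initial conditions. For every $\kappa>0$, any number of standard Lorenz systems synchronize globally above an explicit coupling strength. For $\kappa\ge 9$ this threshold is exact, and for two systems it is $\epsilon_1\epsilon_2=270\kappa$. Two Hindmarsh–Rose neurons also synchronize globally at strong coupling for every $\kappa>0$, whereas strong coupling always destabilizes synchronized Rössler systems.

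## I. INTRODUCTION

Complete synchronization is well understood when chaotic systems are coupled directly. Its local stability is described by conditional Lyapunov exponents [1] and the master stability function [2]. Lyapunov functions give sufficient conditions for global synchronization of diffusively coupled Lorenz systems [3] and model neurons [4].

Less is known when the interaction passes through a medium with its own dynamics. Katriel treated periodic oscillators in this setting [5]. Resmi, Ambika and Amritkar [6] coupled two chaotic systems to an environment with damping $\kappa$ and feedback strengths $\epsilon_1,\epsilon_2$. They observed several kinds of synchronization in Rössler, Lorenz and Hindmarsh–Rose systems. On replacing the Jacobian by an effective scalar $\lambda$, they arrived at the approximate criterion

$$\kappa>\lambda,\qquad \epsilon_1\epsilon_2>\lambda\kappa. \tag{1}$$

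Similar approximate analyses were later given for time-delay circuits [7,8], and dynamic couplings have been designed to widen the range of master–slave synchronization [9].

Rigorous results exist under other hypotheses. Russo and Slotine [10] proved global synchronization of quorum-sensing networks whose units are contracting when the medium is regarded as an input. In the scheme of Ref. [6] a unit with zero input is chaotic, so this hypothesis fails. Dhople *et al.* [11] gave a sufficient small-gain condition for circuits with a static nonlinearity joined by dynamic networks. We know of no exact criterion for the scheme of Ref. [6], and of no proof of global synchronization for its three examples.

In this paper we replace both parts of Eq. (1) by proved statements. The first inequality becomes a necessary and sufficient strong-coupling condition, valid for any smooth flow. For Lorenz systems with $\kappa\ge9$, the second becomes an exact global threshold, independent of the number of systems. We also decide, for every $\kappa>0$, whether strong coupling synchronizes each of the three examples.

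## II. ENVIRONMENTAL COUPLING

Let $n\ge2$ systems be coupled to $d$ environment variables by

$$\dot x_i=f(x_i)+\epsilon_1\gamma\sum_{l}\beta_{il}y_l,\qquad
\dot y_l=-\kappa y_l-\frac{\epsilon_2}{2}\sum_i\beta_{il}X_i. \tag{2}$$

Here $f$ is of class $C^2$, $\gamma$ is a unit vector, $X_i=\gamma^Tx_i$, and $\epsilon_1,\epsilon_2,\kappa>0$. The columns of $\beta$ sum to zero, so the state $x_1=\dots=x_n$, $y=0$ follows the uncoupled flow.

We assume that $\beta$ has rank $n-1$. Otherwise some transverse perturbation obeys the uncoupled variational equation, and synchronized chaos is unstable. The smallest possible dimension, $d=n-1$, is allowed throughout.

The component of $y$ in the kernel of $\beta$ decays on its own. In terms of the force $w=\epsilon_1\beta y$, Eq. (2) becomes

$$\dot x_i=f(x_i)+\gamma w_i,\qquad \dot w=-\kappa w-LX,\qquad L=\tfrac12\epsilon_1\epsilon_2\beta\beta^T, \tag{3}$$

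with $\sum_iw_i=0$. Let $K=K_1\le\dots\le K_{n-1}$ be the eigenvalues of $L$ on the zero-sum subspace. The model of Ref. [6] has $n=2$, $d=1$ and $\beta=(1,-1)^T$, and then $K=\epsilon_1\epsilon_2$.

Define the error by $E^2=\sum_i|x_i-\bar x|^2+|w|^2$, where $\bar x$ is the mean of the $x_i$. We say that the systems *synchronize globally* if all solutions are bounded and enter an open, forward invariant region in which

$$E(t)\le Ce^{-\delta(t-t_0)}E(t_0),\qquad t\ge t_0, \tag{4}$$

with fixed $C,\delta>0$. Below, $C$ denotes constants that may change from line to line.

The three examples have $x=(X,Y,Z)$ and are coupled through $X$. The Rössler system, with $a,b>0$, is

$$\dot X=-Y-Z,\qquad \dot Y=X+aY,\qquad \dot Z=b+Z(X-c). \tag{5}$$

The Lorenz system, with standard parameters $\sigma=10$, $r=28$, $b=8/3$, is

$$\dot X=\sigma(Y-X),\qquad \dot Y=(r-Z)X-Y,\qquad \dot Z=XY-bZ. \tag{6}$$

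The Hindmarsh–Rose neuron, for which Ref. [6] takes $r=0.005$ and $I=3.05$, is

$$\dot X=Y+3X^2-X^3-Z+I,\quad \dot Y=1-5X^2-Y,\quad \dot Z=r[4(X+1.6)-Z]. \tag{7}$$

For two Lorenz systems, reversing the signs of $X_2$ and $Y_2$ turns $\beta=(1,1)^T$ into $\beta=(1,-1)^T$. The Lorenz results below therefore hold equally for antisynchronization.

## III. LINEAR STABILITY ANALYSIS

### A. Normal form

Fix $\kappa>0$ and a compact invariant set $\mathcal A$ of the uncoupled flow. Linearize Eq. (3) about a synchronized orbit $x(t)$ in $\mathcal A$, and diagonalize $L$. After rescaling the force, a transverse mode with eigenvalue $\omega^2$ obeys

$$\dot z=-\kappa z-\omega\gamma^T\xi,\qquad \dot\xi=f'(x(t))\xi+\omega\gamma z .$$

A statement proved for all large $\omega$ thus covers all modes once $K$ is large.

In an orthonormal basis whose first vector is $\gamma$, write

$$f'=\begin{pmatrix}\alpha&*\\ *&D\end{pmatrix},\qquad \alpha=\gamma^Tf'\gamma .$$

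Then $\zeta=(z,\xi)$ satisfies

$$\dot\zeta=[\omega J+M(t)]\zeta,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}\oplus0,\qquad M=(-\kappa)\oplus f'. \tag{8}$$

We apply the usual averaging transformation [12], allowing $\omega$ to be complex. Put $M_\theta=e^{-\theta J}Me^{\theta J}$ and

$$\bar M=\frac1{2\pi}\int_0^{2\pi}M_\theta\,d\theta=\frac{\alpha-\kappa}{2}\,\mathbb 1_2\oplus D,\qquad S=\frac1{2\pi}\int_0^{2\pi}\theta M_\theta\,d\theta .$$

Since $\partial_\theta M_\theta=M_\theta J-JM_\theta$, integration by parts gives $SJ-JS=M-\bar M$. The substitution $\zeta=(\mathbb 1+S/\omega)\psi$ therefore yields

$$\dot\psi=(\omega J+\bar M+R)\psi,\qquad R=\frac1\omega\Big(\mathbb 1+\frac S\omega\Big)^{-1}(MS-S\bar M-\dot S). \tag{9}$$

For large $|\omega|$ we have $\|R\|\le C/|\omega|$, where $C$ depends only on bounds for $M$ and $\dot M$.

We shall use the following cone estimate twice. Suppose that $\psi=\psi_1+\psi_2$ is an orthogonal splitting with

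$$\frac{d|\psi_1|}{dt}\ge p(t)|\psi_1|-\varepsilon|\psi|,\qquad
\frac{d|\psi_2|}{dt}\le[p(t)-p_0]|\psi_2|+\varepsilon|\psi|,\qquad p_0>4\varepsilon. \tag{10}$$

Where $|\psi_1|=|\psi_2|\neq0$, the difference $|\psi_1|-|\psi_2|$ is strictly increasing. Hence the cone $|\psi_2|\le|\psi_1|$ is forward invariant. Inside it, $|\psi_1|$ grows at a rate of at least $p(t)-2\varepsilon$.

### B. Lyapunov exponents

Let $\Phi_\omega(t,x)$ and $\bar\Phi(t,x)$ be the propagators of $\omega J+M$ and $\bar M$ along the orbit of $x$. Let $\mu$ be an ergodic probability measure on $\mathcal A$, such as the natural measure of an attractor. By subadditivity, the largest transverse exponent is

$$\Lambda_\mu(\omega)=\lim_{t\to\infty}\ell_t(\omega)=\inf_{t>0}\ell_t(\omega),\qquad \ell_t(\omega)=\frac1t\int\ln\|\Phi_\omega(t,x)\|\,d\mu .$$

Reversing the sign of $z$ shows that it is even in $\omega$.

Let $\alpha_\mu=\int\alpha\,d\mu$. Let $\chi_\mu$ be the largest exponent of $\dot\eta=D\eta$, which is the conditional exponent of Ref. [1]. The largest exponent of $\bar\Phi$ is then

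$$\Lambda_\mu^\infty=\max\Big\{\chi_\mu,\ \frac{\alpha_\mu-\kappa}{2}\Big\}. \tag{11}$$

*Upper bound.* For real $\omega$, the matrix $e^{\omega tJ}$ is orthogonal and commutes with $\bar M$. Equation (9) and Gronwall's inequality give

$$\Phi_\omega(t,x)=e^{\omega tJ}\bar\Phi(t,x)+O(1/\omega), \tag{12}$$

uniformly for $x\in\mathcal A$ and bounded $t$. In $\Lambda_\mu\le\ell_t$, let first $\omega\to\infty$ and then $t\to\infty$. This gives

$$\limsup_{\omega\to\infty}\Lambda_\mu(\omega)\le\Lambda_\mu^\infty. \tag{13}$$

If $x$ has period $t$, the spectral radius of $e^{\omega tJ}\bar\Phi(t,x)$ is independent of $\omega$. The spectral radius is uniformly continuous on bounded sets of matrices. Hence $\Lambda_\mu(\omega)\to\Lambda^\infty_\mu$ for periodic orbits and fixed points.

*Lower bound.* Lyapunov exponents need not be continuous, so Eq. (12) gives no lower bound for a chaotic measure. We use Herman's subharmonicity idea [13], with $\omega$ as the complex variable.

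Since $\Phi_\omega$ is entire in $\omega$, the function $\ell_t$ is continuous and subharmonic. The Hermitian part of $\omega J$ has norm $|\operatorname{Im}\omega|$, so

$$|\ell_t(\omega)|\le|\operatorname{Im}\omega|+\max_{\mathcal A}\|M\|.$$

Thus $\ell_t-\operatorname{Im}\omega$ is bounded above in the upper half-plane, and it lies below the Poisson integral of its boundary values. Letting $t\to\infty$, with dominated convergence, we obtain

$$\Lambda_\mu(is)-s\le\int_{\mathbb R}\mathcal P_s(\omega)\Lambda_\mu(\omega)\,d\omega,\qquad \mathcal P_s(\omega)=\frac{s}{\pi(s^2+\omega^2)},\quad s>0. \tag{14}$$

The matrix $isJ$ is Hermitian, with simple eigenvalues $\pm s$ and all others zero. Let $\psi_1$ be the component of $\psi$ along the eigenvector for $+s$. The matrix $\bar M$ preserves this splitting. For large $s$, Eq. (10) holds with $p=s+(\alpha-\kappa)/2$, $p_0=s/2$ and $\varepsilon=C/s$. Hence $\Lambda_\mu(is)-s\ge(\alpha_\mu-\kappa)/2-2C/s$, and

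$$\liminf_{s\to\infty}\int_{\mathbb R} \mathcal P_s\Lambda_\mu\,d\omega\ge\frac{\alpha_\mu-\kappa}{2}. \tag{15}$$

The mass that $\mathcal P_s$ gives to a bounded interval tends to zero. So Eq. (15) implies $\limsup_{\omega\to\infty}\Lambda_\mu\ge(\alpha_\mu-\kappa)/2$, and Eq. (13) implies $\int \mathcal P_s(\Lambda_\mu-\Lambda_\mu^\infty)_+\,d\omega\to0$.

Suppose now that $(\alpha_\mu-\kappa)/2\ge\chi_\mu$. The last limit and Eq. (15) then give $\int \mathcal P_s|\Lambda_\mu-\Lambda_\mu^\infty|\,d\omega\to0$. Since $\mathcal P_s\ge1/(2\pi s)$ on $[0,s]$,

$$\lim_{s\to\infty}\frac1s\int_0^s|\Lambda_\mu(\omega)-\Lambda_\mu^\infty|\,d\omega=0. \tag{16}$$

*Uniform stability.* Call the synchronized state *uniformly stable at strong coupling* if there are $C,\delta,\omega_0>0$ such that

$$\|\Phi_\omega(t,x)\|\le Ce^{-\delta t}\qquad\text{for all }x\in\mathcal A,\ t\ge0,\ \omega\ge\omega_0.$$

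By Eq. (12), such a bound passes to $\bar\Phi$. It therefore forces $\Lambda^\infty_\mu\le-\delta$ for every $\mu$.

For the converse we use Schreiber's theorem [14]: for a continuous linear cocycle over a flow on a compact metric space, the growth rate of the maximal norm is the supremum of the largest exponents of the ergodic measures. This supremum is attained, because the integrated exponent is affine and upper semicontinuous on the compact convex set of invariant measures.

If every $\Lambda_\mu^\infty$ is negative, there is thus a time $t_1$ with $\|\bar\Phi(t_1,x)\|\le1/4$ on $\mathcal A$. By Eq. (12), $\|\Phi_\omega(t_1,x)\|\le1/2$ for all large $\omega$. Iteration gives uniform stability.

We have proved the following criteria.

**Theorem 1.** *Let $f$ be any $C^2$ vector field, $\mathcal A$ a compact invariant set, and $\kappa>0$.*

1. *The synchronized state is uniformly stable at strong coupling if and only if*
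$$\chi_\mu<0\quad\text{and}\quad\kappa>\alpha_\mu\qquad\text{for every ergodic }\mu\text{ on }\mathcal A. \tag{17}$$
2. *Let $\mu$ be any one ergodic measure. If $\chi_\mu<0$ and $\kappa>\alpha_\mu$, its transverse exponent is negative for all large couplings. If $\kappa<\alpha_\mu$, that exponent is positive at arbitrarily large couplings.*
3. *The bound (13) always holds. If $(\alpha_\mu-\kappa)/2\ge\chi_\mu$, the exponent converges to $\Lambda^\infty_\mu$ in the sense of Eq. (16). For periodic orbits and fixed points it always converges to $\Lambda^\infty_\mu$.*

At a fixed point, Eq. (11) reduces to the classical root-locus rule of linear feedback theory. Theorem 1 covers chaotic motion and assumes no hyperbolicity.

### C. Examples

For the Rössler system, let $\mathcal A$ lie in the forward invariant half-space $Z>0$. Here $\alpha=0$ and $D=\operatorname{diag}(a,X-c)$. Divide the last component of $\psi$ by $Z(t)$. The remainder in Eq. (9) is still $O(1/\omega)$, and $\bar M$ becomes

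$$\operatorname{diag}(-\kappa/2,\,-\kappa/2,\,a,\,-b/Z).$$

Hence $|\psi|$ grows at a rate of at most $a+C/\omega$. Taking the third component as $\psi_1$, Eq. (10) holds with $p=p_0=a$ and $\varepsilon=C/\omega$. For every $\mu$ and every $\kappa>0$, therefore,

$$\Lambda_\mu(\omega)=a+O(1/\omega). \tag{18}$$

Strong coupling always destabilizes the synchronized state, as it does for direct coupling through $X$ [2]. Equation (1) has no such upper limit on the coupling.

The damping condition in Eq. (17) can also be the decisive one. Consider the cubic Chua circuit

$$\dot X=a(Y+cX-X^3),\qquad \dot Y=X-Y+Z,\qquad \dot Z=-bY,$$

with $a,b,c>0$. The matrix $D$ is constant and stable, and $\alpha=a(c-3X^2)$ is largest at the fixed point at the origin. If $\mathcal A$ contains the origin, Eq. (17) is exactly $\kappa>ac$.

## IV. GLOBAL ANALYSIS

### A. Lorenz systems

We take $b=8/3$, $r>1$ and $\sigma>\nu$, where $\nu=16/5$.

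The gain from $X$ to $Y$ is at least $r$, its value at the origin. The transverse gain from $Y$ to $X$ has a resonance peak whose height tends to $\sigma/(\sigma+\kappa)$ as $K\to\infty$. The ordinary small-gain test [15] therefore fails at strong coupling whenever $\kappa<\sigma(r-1)$. We overcome this by showing that the first gain is still $r$ when the input is measured through the low-pass filter $\nu/(s+\nu)$. The proof uses a state-dependent metric on perturbations, a device familiar from Refs. [16,17].

*Absorbing disk.* Put $v=Y/r$, $u=1-Z/r$ and $\rho=u^2+v^2-1$. For any input $X(t)$,

$$\dot v=Xu-v,\qquad \dot u=-Xv+b(1-u). \tag{19}$$

Since $u^2+bu(1-u)\le16/15$,

$$\dot\rho=-2v^2+2bu(1-u)\le-2(\rho-1/15).$$

The disk $\rho<1/5$ is thus forward invariant and absorbing. The pair $(X,w)$ obeys a stable linear equation driven by the bounded variables $v_i$, so every solution of Eq. (3) is bounded. From now on all the systems lie in the disk.

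*Filtered gain.* Let $(\delta v,\delta u)$ be the first variation of a solution of Eq. (19) under variations of the initial data and of the input. Define $q$ by $\dot q=-\nu q+\delta X$ and $q(0)=0$. Set

$$p_1=\delta v-uq,\qquad p_2=\delta u+vq .$$

On differentiating, the terms in $\delta X$ and in $Xq$ cancel, leaving

$$\dot p_1=Xp_2-p_1+F_1q,\qquad \dot p_2=-Xp_1-bp_2+F_2q,$$

$$F_1=(\nu-1)u-b(1-u),\qquad F_2=-(\nu+1-b)v=-\tfrac{23}{15}v .$$

Put $k=1/b+1/\nu=11/16$ and $g=k(1-\rho)$, so that $g>1/2$ in the disk. We claim that $W=(p_1^2+p_2^2)/g$ satisfies

$$\dot W\le\nu^2q^2-(\delta v)^2. \tag{20}$$

With $\Delta=2g-g^2+\dot g$, we have

$$g^2[\nu^2q^2-(\delta v)^2-\dot W]=(\nu^2-u^2)(gq)^2-2gq\,[(F_1+gu)p_1+F_2p_2]+\Delta p_1^2+(2bg+\dot g)p_2^2 .$$

Here $\nu^2>u^2$ and $2bg+\dot g\ge\Delta$. After minimizing over $gq$ and applying the Cauchy–Schwarz inequality, we see that Eq. (20) follows from

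$$T:=\Delta(\nu^2-u^2)-(F_1+gu)^2\ \ge\ F_2^2. \tag{21}$$

To evaluate $T$, put $\tau=1-g=1/\nu+k\rho$. Then

$$\Delta=1-\tau^2+2k[v^2-bu(1-u)],\qquad F_1+gu=(\nu-\tau)u-b(1-u).$$

We use the identities

$$
\begin{aligned}
(1-\tau^2)(\nu^2-u^2)-(\nu-\tau)^2u^2&=(\nu^2-1)(1-u^2)-2\nu k\rho v^2-\tfrac{11}{25}\rho^2,\\
\nu-\tau-k(\nu^2-u^2)&=-(\nu^2-1)/b-kv^2,\\
\rho^2&=(1-u^2)^2+v^2(2\rho-v^2).
\end{aligned}
$$

Together with $\nu^2-1-b^2=479/225$, they give

$$T=(1-u)^2\Big[\tfrac{479}{225}-\tfrac{11}{25}(1+u)^2\Big]+v^2\Big\{\tfrac{11}{8}\big[\nu^2-\nu\rho-u^2-bu(1-u)\big]-\tfrac{11}{25}(2\rho-v^2)\Big\}.$$

In the disk $|u|<1.1$, so the first square bracket exceeds $2.12-1.95>0$. The expression in braces is at least

$$\tfrac{11}{8}\big(10.24-0.64-\tfrac{16}{15}\big)-0.176>11>\big(\tfrac{23}{15}\big)^2.$$

This proves Eqs. (21) and (20).

*Finite differences.* Let $\Pi$ be the projection that subtracts the mean over the systems, and let $\|\cdot\|_t$ be the norm of $L^2(0,t)$. Define $\mathbf q=(q_i)$ by $\dot{\mathbf q}=-\nu\mathbf q+\Pi X$ and $\mathbf q(0)=0$.

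For two systems $i,j$, solve Eq. (19) with the input $X_j+\theta(X_i-X_j)$, $0\le\theta\le1$, and with linearly interpolated initial data. These solutions stay in the disk. Their derivatives with respect to $\theta$ obey Eq. (20) with $q=q_i-q_j$. Integrating over time and $\theta$, and using Jensen's inequality, we get

$$\|v_i-v_j\|_t^2\le\nu^2\|q_i-q_j\|_t^2+2d_{ij}(0),$$

where $d_{ij}=(v_i-v_j)^2+(u_i-u_j)^2$. Since $\sum_{i<j}(v_i-v_j)^2=n|\Pi v|^2$, summation over pairs gives

$$\|\Pi v\|_t\le\nu\|\mathbf q\|_t+CE(0). \tag{22}$$

*Closing the loop.* In the eigenmode $K_j$ of $L$, the linear equations for $X$, $w$ and $\mathbf q$ map $\Pi v$ to $\nu\mathbf q$ with the stable transfer function

$$H_j(s)=\frac{\nu\sigma r\,(s+\kappa)}{(s+\nu)\,[(s+\sigma)(s+\kappa)+K_j]} .$$

Put $s=i\Omega$, $N=K_j+\sigma\kappa$ and $\phi=\Omega^2+\nu^2$. The squared modulus of the denominator minus that of the numerator is

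$$\nu^2[N^2-(\kappa\sigma r)^2]+\Omega^2\big\{(\phi-N)^2+[(\sigma+\kappa)^2-\nu^2]\phi-(\nu\sigma r)^2\big\}. \tag{23}$$

Let $m=\min\{\tfrac12[(\sigma+\kappa)^2-\nu^2],\ \nu\sigma r\}$. The expression in braces is at least

$$(\phi-N)^2+2m\phi-(\nu\sigma r)^2\ge2mN-m^2-(\nu\sigma r)^2 .$$

Hence (23) is positive for every $\Omega$ and $j$ as soon as

$$K>K^*(\kappa):=\max\Big\{\kappa\sigma(r-1),\ \frac m2+\frac{(\nu\sigma r)^2}{2m}-\sigma\kappa\Big\}. \tag{24}$$

Each $H_j$ vanishes at infinity, so Eq. (24) gives $H_*=\max_{j,\Omega}|H_j(i\Omega)|<1$. By Plancherel's theorem and causality,

$$\nu\|\mathbf q\|_t\le H_*\|\Pi v\|_t+CE(0).$$

With Eq. (22), this yields $\|\Pi v\|_t\le CE(0)$ for all $t$. The stable linear equations give the same bound for $\Pi X$ and $w$. It holds for $\Pi u$ too, because Eq. (19) implies

$$\dot d_{ij}\le-d_{ij}+\tfrac65(X_i-X_j)^2. \tag{25}$$

The argument can be restarted at any time. Thus $\mathcal I(t)=\int_t^\infty E^2\,dt'$ obeys $\mathcal I\le CE^2=-C\dot{\mathcal I}$ and decays exponentially. Equation (25) and the linear equations also give $E(t)\le CE(t')$ for $t'\le t\le t'+1$. Hence $E(t)^2\le C\mathcal I(t-1)$ for $t\ge1$, and Eq. (4) follows.

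*Necessity.* The fixed points of the coupled system have

$$Y_i=\frac{rX_i}{1+X_i^2/b},\qquad Z_i=\frac{X_iY_i}{b},\qquad w=-\frac{LX}{\kappa},$$

where $X$ is a critical point of

$$V(X)=\frac{X^TLX}{2\kappa}+\frac\sigma2\sum_i\big[X_i^2-rb\ln(1+X_i^2/b)\big].$$

The Hessian at zero is $L/\kappa-\sigma(r-1)\mathbb 1$. If $K<\kappa\sigma(r-1)$, it is negative definite on the plane spanned by $(1,\dots,1)$ and an eigenvector for $K$.

By Clark's theorem [18], an even coercive $C^1$ function on $\mathbb R^n$ that vanishes at zero and is negative on a circle centered there has at least two pairs of nonzero critical points. Only one pair, $X=\pm\sqrt{b(r-1)}\,(1,\dots,1)$, is synchronized. An unsynchronized fixed point therefore exists.

Finally, take $\sigma=10$ and $r=28$, so that $\nu\sigma r=896$. The first entry in Eq. (24) is $270\kappa$. The second decreases with $\kappa$ and is always below $9000$. At $\kappa=9$ we have $m=175.38$, and the second entry is below $2287$, while the first is $2430$. We have proved the following.

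**Theorem 2.** *Consider any number of Lorenz systems with $b=8/3$, $r>1$ and $\sigma>16/5$, coupled by Eq. (2) with any $\kappa>0$.*

1. *They synchronize globally if $K>K^*(\kappa)$.*
2. *They have an unsynchronized fixed point if $K<\kappa\sigma(r-1)$.*
3. *For the standard parameters, $K>\max\{270\kappa,9000\}$ is always sufficient. For every $\kappa\ge9$, the threshold for global synchronization is exactly*
$$K_c=270\,\kappa. \tag{26}$$

### B. Hindmarsh–Rose neurons

Take two neurons (7), with $r>0$ and $h=5.4-I\ge0$. Here $\alpha=6X-3X^2$ changes sign, so its time average has to be controlled. We do this with an auxiliary function, a standard way of bounding averages [19].

Put $Y_i=1-5P_i$, $Z_i=6.4+4Q_i$, $w_1=-w_2=\omega z$ and $\xi=(X_1-X_2)/2$, where $\omega=\sqrt K$. The equations become

$$\dot X_i=3X_i^2-X_i^3-5P_i-4Q_i-h\pm\omega z,$$

$$\dot P_i=X_i^2-P_i,\qquad \dot Q_i=r(X_i-Q_i),\qquad \dot z=-\kappa z-\omega\xi .$$

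In this subsection all constants are independent of $\omega$.

*Absorbing region.* Let $U_0=z^2+\sum_i(X_i^2/2+2Q_i^2/r)$. The coupling terms cancel in its derivative:

$$\dot U_0=-2\kappa z^2+\sum_i\big(3X_i^3-X_i^4-5X_iP_i-hX_i-4Q_i^2\big).$$

We have $X^2P\le(X^4+P^2)/2$ and $-5XP\le25X^2+P^2/4$. Hence $U_1=U_0+\sum_iP_i^2/2$ satisfies $\dot U_1\le c_1-c_2U_1$ for some $c_1,c_2>0$. The bounded region $U_1<2c_1/c_2$ is forward invariant and absorbing, and we work inside it.

*Mean potential.* Put $p_i=\sqrt{\max(P_i,0)}$, $P_i^-=\max(-P_i,0)$ and

$$U=U_0+\sum_i\Big(2X_i-10P_i-\frac8rQ_i+\frac{10}{3}p_i^3\Big).$$

This function is of class $C^1$. The coupling terms cancel again, and

$$\dot U\le\sum_i\big[G(X_i,p_i)-(8+h)X_i-2h+5|X_i|P_i^-\big], \tag{27}$$

where

$$G(X,p)=-X^4+X^3-4X^2+5(pX^2-p^2X-p^3).$$

For $X\le0$,

$$G=-X^2(X+2)^2-5(p+X)^2(p-X)\le0 .$$

For $X\ge0$, the inequality $p(X-p)\le X^2/4$ gives

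$$G\le-X^2\big(X^2-\tfrac94X+4\big)\le0.$$

Also $P_i^-(t)\le P_i^-(t_0)e^{-(t-t_0)}$, and $U$ is bounded. Integrating Eq. (27), we find that $\bar X=(X_1+X_2)/2$ obeys

$$\int_{t_0}^t\bar X\,dt'\le C\qquad\text{for all }t\ge t_0. \tag{28}$$

*Decay of the error.* The vector $\zeta=\big(z,\xi,\tfrac12(P_1-P_2),\tfrac12(Q_1-Q_2)\big)$ satisfies the exact equation

$$\dot\zeta=[\omega J+M-\xi^2\operatorname{diag}(0,1,0,0)]\zeta,\qquad
M=(-\kappa)\oplus\begin{pmatrix}6\bar X-3\bar X^2&-5&-4\\2\bar X&-1&0\\ r&0&-r\end{pmatrix}.$$

The equation for $\bar X$ contains no coupling term. So $M$ and $\dot M$ are bounded independently of $\omega$, and the transformation of Sec. III A applies along the actual trajectory. Regarding $\xi^2(t)$ as a given bounded coefficient, we obtain

$$\dot\psi=[\omega J+\bar M-\xi^2\operatorname{diag}(0,1,0,0)+O(1/\omega)]\psi .$$

Without the remainder, this system is block diagonal. The norm of its first two components grows at a rate of at most $3\bar X-\kappa/2$, and the other two decay at rates $1$ and $r$. By Eq. (28), its propagator is bounded by $Ce^{-\delta_0(t-t_0)}$ with $\delta_0=\min\{\kappa/2,1,r\}$. By Gronwall's inequality, restoring the remainder reduces this rate by at most $C/\omega$. This proves the following.

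**Theorem 3.** *Let $r>0$, $I\le5.4$ and $\kappa>0$. Two Hindmarsh–Rose neurons (7), coupled by Eq. (2), synchronize globally for all sufficiently large $K$. The rate is at least $\min\{\kappa/2,1,r\}-O(K^{-1/2})$.*

### C. Phase diagram

For the standard Lorenz system with $\kappa\ge9$, Theorem 2 locates the whole boundary of global synchronization. It is the hyperbola $\epsilon_1\epsilon_2=270\kappa$, which has the form proposed in Eq. (1) but contains no fitted constant.

This law cannot extend to all $\kappa$. At the origin, the transverse characteristic polynomial has the factor

$$s^3+(11+\kappa)s^2+(K+11\kappa-270)s+K-270\kappa .$$

By the Routh–Hurwitz test, it has a root with positive real part whenever

$$K<K_H=\frac{11(270-11\kappa-\kappa^2)}{10+\kappa},$$

and Eq. (4) is then impossible. We have $K_H>270\kappa$ for $\kappa\le0.96$, and $K_H\to297$ as $\kappa\to0$. In a slowly decaying environment, the required coupling therefore neither vanishes nor diverges.

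No single $\lambda$ in Eq. (1) describes the whole diagram. Synchronization at every $\kappa>0$ would require $\lambda\le0$, and Eq. (1) would then predict synchronization at every positive coupling.

For $\kappa=1$, the value quoted in Ref. [6], global synchronization fails for $K<270$ and holds for $K\ge7266$. The onset found there from Lyapunov exponents, $K\approx96$, concerns typical trajectories and does not conflict with these bounds.

## V. CONCLUSION

Strong environmental coupling makes complete synchronization uniformly stable exactly when Eq. (17) holds. The damping has to exceed the mean growth rate $\alpha_\mu$ of the coupled variable alone, which may be negative even when the flow is chaotic. Thus an arbitrarily slow environment can synchronize Lorenz systems and Hindmarsh–Rose neurons, and we have shown that it does so from all initial conditions. For any number of standard Lorenz systems and $\kappa\ge9$, the global threshold is exactly $270\kappa$.

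For $\kappa<9$ we have only bounds on the Lorenz threshold, and for the neurons we have not evaluated the required coupling. When the conditional exponent is the larger term in Eq. (11), we have proved convergence to it only for periodic orbits, fixed points and the Rössler system. The criterion (17) does not depend on that convergence. The phase synchronization observed in Ref. [6] at weaker coupling is not treated here.

## References

[1] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **64**, 821 (1990).

[2] L. M. Pecora and T. L. Carroll, Phys. Rev. Lett. **80**, 2109 (1998).

[3] V. N. Belykh, I. V. Belykh, and M. Hasler, Physica D **195**, 159 (2004).

[4] E. Steur, I. Tyukin, and H. Nijmeijer, Physica D **238**, 2119 (2009); arXiv:0903.3535.

[5] G. Katriel, Physica D **237**, 2933 (2008).

[6] V. Resmi, G. Ambika, and R. E. Amritkar, Phys. Rev. E **81**, 046216 (2010); arXiv:0910.2382.

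[7] T. Banerjee and D. Biswas, arXiv:1303.5339 (2013).

[8] R. Suresh *et al.*, arXiv:1304.1254 (2013).

[9] J. Pena Ramirez, A. Arellano-Delgado, and H. Nijmeijer, Phys. Rev. E **98**, 012208 (2018).

[10] G. Russo and J.-J. E. Slotine, Phys. Rev. E **82**, 041919 (2010).

[11] S. Dhople, B. Johnson, F. Dörfler, and A. Hamadeh, arXiv:1310.4550 (2013).

[12] J. A. Sanders, F. Verhulst, and J. Murdock, *Averaging Methods in Nonlinear Dynamical Systems*, 2nd ed. (Springer, New York, 2007).

[13] M. R. Herman, Comment. Math. Helv. **58**, 453 (1983).

[14] S. J. Schreiber, J. Differential Equations **148**, 334 (1998).

[15] G. Zames, IEEE Trans. Autom. Control **11**, 228 (1966).

[16] G. A. Leonov and V. A. Boichenko, Acta Appl. Math. **26**, 1 (1992).

[17] W. Lohmiller and J.-J. E. Slotine, Automatica **34**, 683 (1998).

[18] D. C. Clark, Indiana Univ. Math. J. **22**, 65 (1972).

[19] I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A **382**, 382 (2018).
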